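\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\fe}{\mathfrak{e}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Brake Orbits and Horseshoes in the Spatial Anisotropic Kepler Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
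The reduced spatial anisotropic Kepler problem, with parameter $\beta\in(-1,+\infty)$, is known to have infinitely many periodic orbits on each compact regular energy surface. We strengthen this in two ways. For every $\beta$ and on every such surface, the number of brake orbits of period at most $T$ grows at least like $T^2$. For every $\beta\neq0$ and all sufficiently small angular momenta, the surface contains a horseshoe, so the topological entropy is positive and the number of hyperbolic periodic orbits grows exponentially. As the angular momentum tends to zero, the lower limit of the entropy of the return map is at least $\log\frac{1+\sqrt5}{2}$, however weak the anisotropy is.
\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 70F05, 70F16, 37J46, 37B40, 37E45

\bigskip
\noindent{\bf Key Words:} anisotropic Kepler problem, brake orbit, topological entropy, collision manifold, rotation number

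\tableofcontents

\section{Introduction and main results}

Gutzwiller \cite{G73} introduced the anisotropic Kepler problem as a classical model for an electron bound to a donor impurity in a semiconductor. In space, its Hamiltonian is
\[
H=\frac12(p_x^2+p_y^2+p_z^2)-\frac1{\sqrt{x^2+y^2+(1+\beta)z^2}},\qquad \beta>-1,
\]
and $\beta=0$ is the Kepler problem. The motions in a plane containing the $z$-axis form the planar anisotropic Kepler problem. Gutzwiller \cite{G77} and Devaney \cite{D78} coded these motions by binary sequences when the mass ratio exceeds $9/8$. The memoir of Casasayas and Llibre \cite{CL84} gives a detailed study of the planar problem, including weaker anisotropy.

The angular momentum about the $z$-axis is conserved. Fixing it at $\varpi>0$ and writing $r=\sqrt{x^2+y^2}$, we obtain the reduced Hamiltonian
\begin{equation}\label{eq:H}
H_\varpi=\frac12(p_r^2+p_z^2)+V_\varpi(r,z),\qquad V_\varpi(r,z)=\frac{\varpi^2}{2r^2}-\frac1{\sqrt{r^2+(1+\beta)z^2}}.
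\end{equation}
Its periodic orbits are the relative periodic orbits of $H$, that is, the orbits which close up to a rotation about the $z$-axis. The surface $\M=\{H_\varpi=h\}$ is nonempty, compact and regular exactly when $-1<2h\varpi^2<0$, and it is then a three-sphere \cite{HOQ26}. Up to scaling, its dynamics depends only on $\beta$ and on
\[
\fe=\sqrt{1+2h\varpi^2}\in(0,1),
\]
the eccentricity of the planar Kepler orbit $\zeta_k=\M\cap\{z=p_z=0\}$. At fixed energy, $\fe\to1$ means $\varpi\to0$.

Hu, Ou and Qiao \cite{HOQ26} proved that $\M$ carries infinitely many periodic orbits when $\beta\in(-1,0]$. Hu, Ou, Qiao and Yang \cite{HOQY26} extended this to $\beta>0$ and to a wider class of potentials. Both papers compare the rotation number of $\zeta_k$ with the contact volume and apply a theorem of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL23}. This strategy was used for the isosceles three-body problem in \cite{HLOQS26}. For $\beta>0$, Sakaguchi and Shibayama \cite{SS26} found a non-planar symmetric periodic orbit by a minimax method.

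In this paper we estimate how many periodic orbits there are. A \emph{brake orbit} is a periodic orbit of \eqref{eq:H} on which $p_r$ and $p_z$ vanish at the same instant. Our first result holds for all values of the parameters.

\begin{thm}\label{thm:A}
Let $\beta>-1$ and $-1<2h\varpi^2<0$. There is $c>0$ such that, for all large $T$, the surface $\M$ carries at least $cT^2$ geometrically distinct brake orbits of period at most $T$.
\end{thm}

Our main result replaces quadratic growth by exponential growth when the angular momentum is small. Let $g$ be the map which sends the value of $(p_r,r)$ at one zero of $z$ to its value at the next zero (see Section \ref{sec:return}). By a \emph{horseshoe} we mean a compact locally maximal hyperbolic set on which the map is conjugate to a transitive subshift of finite type with positive entropy. Put
\[
\eta(\beta)=\begin{cases}
+\infty,& -1<\beta<-1/9,\\
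\log2,& -1/9\le\beta<0\ \text{ or }\ \beta>1/8,\\
\log\frac{1+\sqrt5}2,& 0<\beta\le1/8.
\end{cases}
\]

\begin{thm}\label{thm:B}
Let $\beta>-1$, $\beta\neq0$ and $0<\eta<\eta(\beta)$. There is $\fe_0<1$ such that, whenever $\fe_0<\fe<1$, the map $g$ has a horseshoe with entropy greater than $\eta$. For these parameters the flow on $\M$ has positive topological entropy, and there is $c>0$ such that $\M$ carries at least $\exp(cT)$ hyperbolic periodic orbits of period at most $T$, for all large $T$.
\end{thm}

\begin{rem}\rm
The range of $\beta$ in Theorem \ref{thm:B} is optimal, since $g^2=\mathrm{id}$ when $\beta=0$. The range of $\fe$ is probably not. The natural conjecture is that the entropy is positive for all $\beta\ne0$ and all $\fe\in(0,1)$; it is the analogue of a question of Marco on the isosceles problem, recalled in \cite{HLOQS26}. We do not prove this conjecture, and our $\fe_0$ is not explicit.
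\end{rem}

\begin{rem}\rm
Quadratic growth estimates for the periodic points of area-preserving annulus maps can be found in \cite{A25,LWY22b}. The point of Theorem \ref{thm:A} is that such growth is achieved by brake orbits alone. Its topological part follows the ideas of Kang \cite{K14} and of Liu, Wang and Yan \cite{LWY22a} on reversible maps.

For Theorem \ref{thm:B} we perturb from zero angular momentum, as Moeckel \cite{M84} did for the isosceles problem. Our description of the collision manifold overlaps with \cite{D78,CL84}, and for strong anisotropy the coding is that of \cite{G77,D78}. We need a compact invariant set away from collisions, with an entropy bound, for every mass ratio. We obtain it by showing that orbits leaving a near collision behave like the critical orbit of a unimodal map with a cycle of period three, or of a more chaotic one. The intermediate value argument of kneading theory \cite{CE80} then applies.
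\end{rem}

Section 2 constructs the return map and gives a criterion for the quadratic growth of brake orbits. Section 3 derives an exact formula for the derivative of the rotation number of $\zeta_k$ and proves Theorem \ref{thm:A}. Section 4 studies the planar problem and proves Theorem \ref{thm:B}.

\section{Analysis of Energy Surfaces}

\subsection{The return map}\label{sec:return}

Assume $-1<2h\varpi^2<0$, and consider the closed disk
\[
\Upsilon=\{u=(p_r,r):\ \epsilon(u)\geq0\},\qquad \epsilon(u)=2h-p_r^2-2V_\varpi(r,0).
\]
Its boundary is the projection of $\zeta_k$. Let $\zeta_u$ be the solution starting at $(p_r,p_z,r,z)=(p_r,\sqrt{\epsilon(u)},r,0)$. For interior $u$, let $t(u)$ be the first positive zero of $z$ on $\zeta_u$, and let $g(u)$ be the value of $(p_r,r)$ at that time. Write $\sigma(p_r,r)=(-p_r,r)$.

\begin{lem}\label{lem:g}
The function $t$ is well defined and extends to a smooth positive function on $\Upsilon$. The map $g$ extends to a diffeomorphism of $\Upsilon$ which preserves $dp_r\wedge dr$ and satisfies $\sigma g\sigma=g^{-1}$. The map $\tau=\sigma g$ is an involution with $\tau g\tau=g^{-1}$. If an interior point $u$ is fixed by $\tau$, then $\zeta_u$ is at rest at time $t(u)/2$.
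\end{lem}

\begin{proof}
Put $z=\sqrt\epsilon\,Z$. The equations of motion become
\begin{equation}\label{eq:Z}
\ddot r=\frac{\varpi^2}{r^3}-kr,\qquad \ddot Z=-(1+\beta)kZ,\qquad k=\big(r^2+(1+\beta)\epsilon Z^2\big)^{-3/2},
\end{equation}
with $Z(0)=0$ and $\dot Z(0)=1$. This problem depends smoothly on $u\in\Upsilon$, boundary included. Since $\M$ is compact, $k$ is bounded below by a positive constant. Hence $Z$ has a first positive zero, which is simple and so depends smoothly on $u$. This gives the smooth extensions of $t$ and $g$.

Time reversal gives $g\sigma g=\sigma$. Thus $g$ is a diffeomorphism, and the identities for $\tau$ follow. The area form is preserved because $g$ is a transition map of a Hamiltonian flow. Finally, if $g(u)=\sigma(u)$, the state of $\zeta_u$ at time $t(u)$ is its initial state with the momenta reversed. The positions at times $t$ and $t(u)-t$ then agree, so the velocity vanishes at $t(u)/2$.
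\end{proof}

By the symmetry $z\mapsto-z$, the successive intersections of a non-planar orbit with $\{z=0\}$ form one orbit of $g$. In particular, distinct orbits of $g$ in the interior of $\Upsilon$ come from distinct orbits of the flow. The map $g^2$ is the return map of the global surface of section used in \cite{HOQ26}.

\subsection{A criterion for quadratic growth}

Let $\B$ be the fixed set of $\tau$. Let $\mathcal P_N$ be the set of orbits of $g$ which contain an interior point $u\in\B$ with $g^n(u)\in\B$ for some $1\le n\le N$. For such a point, $\zeta_u$ is at rest at two instants at most $N\max t$ apart. It is therefore a brake orbit of period at most $2N\max t$.

\begin{prop}\label{prop:criterion}
Suppose that the rotation number of $g|_{\partial\Upsilon}$ is rational, or that the number of interior periodic points of $g$ is different from one. Then there is $c>0$ such that $\#\mathcal P_N\geq cN^2$ for all large $N$.
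\end{prop}

\begin{proof}
For $m\geq0$, the map $g^m\tau$ is a smooth involution which reverses the area form. By Ker\'ekj\'art\'o's theorem \cite{CK94}, its fixed set $\B_m$ is an arc joining two boundary points, and the involution exchanges the two sides of this arc. So each $\B_m$ is a smooth arc which halves the area. Consequently $\B=\B_0$ and $\B_m$ have a common point in the interior of $\Upsilon$. Every common point is fixed by $g^m$. If $\B\cap\B_m$ is infinite for some $m\geq1$, then $\mathcal P_m$ is infinite and we are done. We assume from now on that these intersections are finite.

Suppose we are given $m\ge1$, an interior point $o\in\B\cap\B_m$, and one of the two arcs $\gamma\subset\B\setminus\{o\}$ joining $o$ to $\partial\Upsilon$. On the universal cover of $\Upsilon\setminus\{o\}$, let $\T$ generate the deck group, let $\gamma_j=\T^j\gamma_0$ be the lifts of $\gamma$, ordered from left to right, and let $G$ be a lift of $g^m$. Let $\ell$ be the function equal to $j$ on the strip between $\gamma_j$ (included) and $\gamma_{j+1}$ (excluded). Let $\alpha_0$ be the translation number of $G$ on the boundary line.

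\emph{Step 1. We can choose $m,o,\gamma$ and a point $\tilde u$ such that $\alpha=\lim_{n\to\infty}\ell(G^n\tilde u)/n$ exists and differs from $\alpha_0$.}

If the boundary rotation number is irrational, take $m=1$ and any $o,\gamma$. By hypothesis there is an interior periodic point other than $o$. For a lift $\tilde u$ of it, $\alpha$ is rational, so $\alpha\ne\alpha_0$.

If the boundary rotation number is rational, take $m$ such that $\alpha_0\in\zz$. Choose $o$ and $\gamma$ so that the open arc $\gamma^\circ$ misses $\B_m$. Then $\gamma^\circ$ and $g^m\gamma^\circ=g^m\tau\gamma^\circ$ lie on opposite sides of $\B_m$. Hence $g^m\gamma^\circ$ misses $\gamma$, and $G\gamma_0^\circ$ lies in the interior of a single strip, say the $j$-th. The function $\ell\circ G-\ell$ descends to the disk. Almost everywhere it equals $j$ or $j+1$, and it takes each value on a set of positive area. Its mean is therefore not an integer. Birkhoff's ergodic theorem provides the required point.

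\emph{Step 2. Counting.} Replacing $\T$ by $\T^{-1}$ if necessary, assume $\alpha_0<\alpha$. We may also take $\ell(\tilde u)=0$. Fix $\alpha_0<a<b<\alpha$. Let $n$ be large and let $j\in[an,bn]$ be an integer. The boundary endpoint of $G^n\gamma_0$ is strictly to the left of that of $\gamma_j$, and $\ell(G^n\tilde u)>j$. If $G^n\gamma_0$ missed $\gamma_j$, then $G^n\gamma_1$, and with it $G^n\tilde u$, would lie to the left of $\gamma_{j+1}$. This is impossible. So there is an interior point $q\in\gamma_0$ with $G^nq\in\gamma_j$, and its projection defines an element of $\mathcal P_{mn}$.

Let $\tilde\tau$ be the lift of $\tau$ which fixes $\gamma_0$ pointwise. It acts on $\gamma_j$ as $\T^{-2j}$. Moreover $\tilde\tau G\tilde\tau=G^{-1}$, because both sides lift $g^{-m}$ and have translation number $-\alpha_0$ on the boundary. Therefore
\[
G^{-n}q=\tilde\tau G^nq=\T^{-2j}G^nq .
\]
Thus $q$ projects to a periodic point of $g^m$ with rotation number $j/n$ about $o$. Different fractions give different orbits of $g^m$, and an orbit of $g$ contains at most $m$ orbits of $g^m$. The number of reduced fractions in $[a,b]$ with denominator at most $N/m$ grows quadratically in $N$, which proves the proposition.
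\end{proof}

\section{Proof of the Quadratic Growth Theorem}

\subsection{Rotation number of the planar Kepler orbit}

On $\zeta_k$ we have $r=\varpi^2/(1+\fe\cos\theta)$ and $r^2\dot\theta=\varpi$. In terms of $\xi=Z/r$ and $'=d/d\theta$, the second equation in \eqref{eq:Z} with $\epsilon=0$ reads
\begin{equation}\label{eq:Hill}
\xi''+Q\xi=0,\qquad Q=1+\frac{\beta}{1+\fe\cos\theta}.
\end{equation}
Let $2\rho$ be the mean number of zeros per period $2\pi$ of a nonzero real solution. Then $\rho=\rho(\beta,\fe)$ is positive and continuous, and $\rho(\beta,0)=\sqrt{1+\beta}$. It is the Seifert rotation number of $\zeta_k$ \cite[Section 3.1]{HOQ26}. The map $g|_{\partial\Upsilon}$ advances from one zero of a solution to the next, so its rotation number is $1/(2\rho)$.

If $2\rho\notin\zz$, the monodromy of \eqref{eq:Hill} has two distinct eigenvalues on the unit circle. There is then a complex solution, locally smooth in $\fe$, with
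\begin{equation}\label{eq:Floquet}
\xi(\theta+2\pi)=e^{2\pi i\rho}\xi(\theta),\qquad \operatorname{Im}(\bar\xi\xi')=1 .
\end{equation}

\begin{prop}\label{prop:rho}
Let $\beta>-1$ and $\fe\in(0,1)$. If $2\rho\notin\zz$ and $\xi$ satisfies \eqref{eq:Floquet}, then
\begin{equation}\label{eq:drho}
(3+4\beta)(1-\fe^2)\,\frac{\partial\rho}{\partial\fe}=\frac{3\beta(1+\beta)\fe}{2\pi}\int_0^{2\pi}\frac{|\xi|^2\sin^2\theta}{1+\fe\cos\theta}\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
Write $f=1+\fe\cos\theta$ and $W=|\xi|^2$. All integrals are over $[0,2\pi]$. Differentiating \eqref{eq:Hill} in $\fe$ gives $(\bar\xi\,\partial_\fe\xi'-\bar\xi'\,\partial_\fe\xi)'=-W\partial_\fe Q$. Integrating and using \eqref{eq:Floquet}, we find
\begin{equation}\label{eq:first}
4\pi\,\partial_\fe\rho=\int W\partial_\fe Q=-\beta\int\frac{W\cos\theta}{f^2}.
\end{equation}
The periodic function $W$ lies in the kernel of the skew-symmetric operator $Ly=y'''+4Qy'+2Q'y$. Hence $\int W\,Ly=0$ for every smooth periodic $y$. Since $Q'=\beta\fe\sin\theta/f^2$, we have
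\[
L(\sin\theta)=3\cos\theta+2\beta\,\frac{2\cos\theta+\fe+\fe\cos^2\theta}{f^2},\qquad
L(f\sin\theta)=(3+4\beta)\cos\theta-2\beta\fe\,\frac{\sin^2\theta}f .
\]
Using $\cos\theta+\fe=f\cos\theta+\fe\sin^2\theta$, the first formula can be rewritten as
\[
2\beta(1-\fe^2)\frac{\cos\theta}{f^2}-L(\sin\theta)=-(3+2\beta)\cos\theta-2\beta\fe\,\frac{\sin^2\theta}f .
\]
Put $I_1=\int W\cos\theta$ and $I_2=\int W\sin^2\theta/f$. Integrating these identities against $W$ and using \eqref{eq:first} yields
\[
(3+4\beta)I_1=2\beta\fe I_2,\qquad 8\pi(1-\fe^2)\,\partial_\fe\rho=(3+2\beta)I_1+2\beta\fe I_2 .
\]
Eliminating $I_1$ gives \eqref{eq:drho}.
\end{proof}

\begin{cor}\label{cor:rho}
The function $\fe\mapsto\rho(\beta,\fe)$ is non-decreasing for $\beta\in(-1,-3/4)\cup(0,\infty)$, non-increasing for $\beta\in(-3/4,0)$, and constant for $\beta\in\{-3/4,0\}$. If $\fe>0$ and $\rho=\sqrt{1+\beta}$, then $2\rho\in\zz$.
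\end{cor}

\begin{proof}
For $\beta=0$ we have $\rho=1$. For $\beta=-3/4$, equation \eqref{eq:drho} cannot hold, so $2\rho\in\zz$ for all $\fe$ and $\rho=1/2$ by continuity. In the other cases, $\partial_\fe\rho$ is nonzero and has the sign of $\beta/(3+4\beta)$ wherever $2\rho\notin\zz$. Since $\rho$ is continuous, it is monotone. If $\rho(\beta,\fe)=\rho(\beta,0)$, then $\rho$ is constant on $[0,\fe]$, and this forces $2\rho\in\zz$.
\end{proof}

\begin{rem}\rm
The last assertion of Corollary \ref{cor:rho} is known from \cite{HOQ26,HOQY26}, where it is proved by index estimates. Monotonicity was proved in \cite{HLOQS26} for $0<\beta<7$ and in \cite{HOQ26} for $-3/4<\beta<0$. Formula \eqref{eq:drho} treats all $\beta$ at once, including the range $\beta<-3/4$ where the monotonicity argument of \cite[Section 3.3]{HOQ26} does not apply.
\end{rem}

\subsection{The proof of Theorem \ref{thm:A}}

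The flow on $\M$ is a reparametrized Reeb flow. Let $A_k$ be the action of $\zeta_k$. We use two known facts.
\begin{itemize}
\item The contact volume of $\M$ is $A_k^2/\sqrt{1+\beta}$ \cite[Section 2.1]{HOQ26}.
\item If a Reeb flow on the three-sphere has exactly two simple periodic orbits, then its contact volume is $A^2/\rho$, where $A$ and $\rho$ are the action and the Seifert rotation number of either orbit \cite[Theorem 1.5]{CHHL23}.
\end{itemize}

Suppose that the hypothesis of Proposition \ref{prop:criterion} fails. Then $\rho$ is irrational and $g$ has exactly one interior periodic point. So $\M$ carries exactly two periodic orbits, and the two facts give $\rho=\sqrt{1+\beta}$. By Corollary \ref{cor:rho}, $2\rho\in\zz$, a contradiction.

Hence $\#\mathcal P_N\geq cN^2$ for large $N$. The elements of $\mathcal P_N$ give distinct brake orbits of period at most $2N\max t$, and the theorem follows. \qed

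\section{Proof of the Horseshoe Theorem}

In Sections \ref{sec:collision}--\ref{sec:compact} we fix $\mu>1$ and study the planar problem
\begin{equation}\label{eq:planar}
\ddot x=-kx,\qquad \ddot z=-\mu kz,\qquad k=(x^2+\mu z^2)^{-3/2},
\end{equation}
at energy $-1$. Both signs of $\beta$ are reduced to it in Section \ref{sec:proofB}.

\subsection{The collision manifold}\label{sec:collision}

Write $(x,z)=R(\cos\phi,\sin\phi)$ and $U(\phi)=(\cos^2\phi+\mu\sin^2\phi)^{-1/2}$. Following McGehee \cite{Mc74} and Devaney \cite{D78}, put $v=R^{1/2}\dot R$, $w=R^{3/2}\dot\phi$ and $dt=R^{3/2}ds$. From now on $'=d/ds$. The energy relation is $R=U-\frac12(v^2+w^2)$, and
\begin{equation}\label{eq:McG}
\phi'=w,\qquad v'=\tfrac12w^2-R,\qquad w'=-\tfrac12vw+U_\phi,\qquad R'=Rv .
\end{equation}
This is a smooth flow on the compact manifold $\mathcal N=\{(\phi,v,w):R\geq0\}$. The boundary $\C=\{R=0\}$ is the collision manifold. The flow commutes with the group $\Gamma$ generated by the reflections in the two axes, and it is reversed by $(v,w)\mapsto(-v,-w)$.

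Put $v_0=\sqrt2\,\mu^{-1/4}$, so that $v_0^2\le2U\le2$. Up to $\Gamma$, there are four equilibria, all in $\C$:
\[
E^\pm:\ (\phi,v,w)=(0,\pm\sqrt2,0),\qquad N^\pm:\ (\phi,v,w)=(\pi/2,\pm v_0,0).
\]
We use the same names for their images under $\Gamma$. Each invariant segment $\{\phi=j\pi/2,\ w=0\}$ consists of two equilibria and one homothetic orbit. We call these segments \emph{axial}. All other orbits meet the axes transversally.

At an equilibrium, the eigenvalue transverse to $\C$ is $v$. The other two solve $\lambda^2+\frac12v\lambda-U_{\phi\phi}=0$, with $U_{\phi\phi}<0$ at $E^\pm$ and $U_{\phi\phi}>0$ at $N^\pm$. So all equilibria are hyperbolic, and in $\mathcal N$ we have the following picture.
\begin{itemize}
\item $W^u(E^+)$ and $W^s(E^-)$ are given by the homothetic orbit from $E^+$ to $E^-$.
\item $W^s(E^+)$ and $W^u(E^-)$ are open subsets of $\C$.
\item $W^u(N^-)$ and $W^s(N^+)$ are curves in $\C$, each with two symmetric branches, and $W^s(N^+)$ is the time reversal of $W^u(N^-)$.
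\end{itemize}
On a nonconstant orbit in $\C$ the function $v$ increases strictly, so the orbit runs from one equilibrium to another.

We shall use a standard property of a hyperbolic equilibrium $p$ and a small ball around it.
\begin{itemize}
\item[(E)] If $u_n\to p$ and the forward orbits of the $u_n$ leave the ball, then their first exit points accumulate only on the local unstable manifold of $p$.
\end{itemize}
In particular, a forward limit set which contains $p$ and is not $\{p\}$ contains a nonconstant orbit of $W^u(p)$ and one of $W^s(p)$. This is the Butler--McGehee lemma.

A \emph{crossing} is a point with $\sin\phi=0$ and $w\neq0$. A \emph{visit} of a nonconstant orbit in $\C$ is either an intersection with the $z$-axis, or convergence to $N^+$ or $N^-$ in forward or backward time. The \emph{angular length} of an arc is $\int|w|\,ds$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
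\item[(i)] Inside an open quadrant, an orbit which is moving towards the $x$-axis continues to do so. Between two consecutive crossings an orbit meets the $z$-axis at most once, and if it does, $\phi$ is strictly monotone between these crossings.
\item[(ii)] The function $\psi=\arcsin(v/\sqrt2)$ satisfies $\psi'\le|w|/2$. In $\C$, an arc from $E^-$ to $\{v=0\}$, or from $\{v=0\}$ to $E^+$, has angular length greater than $\pi$.
\item[(iii)] A nonconstant orbit in $\C$ has at most two visits. If it has two, then $\phi$ is strictly monotone between them.
\item[(iv)] Let an orbit in $\C$ have a crossing at $s=0$. If it stays off the $z$-axis for $s\geq0$ and tends to an equilibrium with $v>0$, then $v(0)>0$. If it stays off the $z$-axis for $s\le0$ and comes from an equilibrium with $v<0$, then $v(0)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a zero of $w$ inside a quadrant, $w'=U_\phi$ is nonzero and points towards the $x$-axis. The claims follow from this and its time reversal.

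(ii) We have $v'\le w^2/2$ and $w^2\le2-v^2$, which gives the inequality. It is strict when $w\neq0$ and $\sin\phi\ne0$. On each arc in question, $\psi$ increases by $\pi/2$.

(iii) Visits occur where $|v|\le v_0$, so $|v|<v_0$ between two of them. There $w^2\geq v_0^2-v^2>0$ and $(\arcsin(v/v_0))'\geq|w|/2$, strictly off the $z$-axis. So $\phi$ is monotone on this part of the orbit and changes by less than $2\pi$. Three visits would require a change of at least $2\pi$.

(iv) Assume $\phi(0)=0$. The bounded function $a=v\cos\phi-w\sin\phi$ satisfies $a'=\frac12va-U^3\cos\phi$. In the first case, $a(s)\exp(-\frac12\int_0^sv)$ is strictly decreasing for $s\geq0$ and tends to $0$. Hence $v(0)=a(0)>0$. The second case is the time reversal of the first.
\end{proof}

We define two sets of crossings in $\C$:
\[
\I=\{\text{crossings with $v\le0$ and with an earlier visit}\},\qquad
\OO=\{\text{crossings with no later visit}\}.
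\]
The orbit of a point of $\OO$ tends to $E^+$.

\begin{lem}\label{lem:C}
\begin{enumerate}
\item[(i)] In $\C$, a visit with $v<0$, other than forward convergence to $N^-$, is followed by a crossing. The first crossing $u_*$ of a branch of $W^u(N^-)$ belongs to $\I$.
\item[(ii)] The orbit of a point of $\I$ next meets the $z$-axis, and then has a crossing which belongs to $\OO$.
\item[(iii)] Every orbit in $\C$ from $E^-$ to $E^+$ contains a point of $\OO$ or the time reversal of such a point.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After the visit, the orbit moves monotonically towards the $x$-axis. If it never arrived, it would tend to $E^+$ with angular length $\pi/2$, contrary to Lemma \ref{lem:basic}(ii). By Lemma \ref{lem:basic}(iv), $v(u_*)<0$.

(ii) The earlier visit gives $v>-v_0$, so the orbit tends to $E^+$ or $N^+$. Since $v\le0$ initially, Lemma \ref{lem:basic}(iv) shows that it meets the $z$-axis again. This is its second and last visit, and by Lemma \ref{lem:basic}(iii) no crossing occurs on the way. It then moves monotonically towards the $x$-axis. If it never arrived, it would go from $v\le0$ to $E^+$ with angular length $\pi$, which is again impossible. The resulting crossing has no later visit.

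(iii) Suppose not. If the orbit has no visit, it has no crossing either. It then stays in one quadrant and turns at most once, so its angular length is at most $\pi$. If it has visits, there is no crossing before the first or after the last. Its angular length is then at most $\pi/2+\pi+\pi/2$. But by Lemma \ref{lem:basic}(ii) this length exceeds $2\pi$.
\end{proof}

\subsection{Itineraries near collision}

Modulo $\Gamma$, a crossing can be normalized so that $\phi=0$ and $w>0$. The crossings with $R>0$ then form the open half-disk
\[
D=\{(v,w):\ w>0,\ v^2+w^2<2\},
\]
and the crossings in $\C$ form its circular boundary arc. For $j=0,1$, let $D_j\subset D$ be the set of points whose orbit has a next crossing and meets the $z$-axis exactly $j$ times before it. Let $D_*=D\setminus(D_0\cup D_1)$ be the set of points with no next crossing. By transversality, $D_0$ and $D_1$ are open, and the next crossing defines a smooth map $P:D_0\cup D_1\to D$.

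The \emph{itinerary} $\iota(u)$ of $u\in D$ records the indices of the sets containing $u,Pu,P^2u,\dots$. It is an infinite binary sequence, or a finite binary word followed by $*$.

\begin{lem}\label{lem:cut}
The orbit of every $u\in D_*$ tends to $N^-$. If $u_n\in D_0\cup D_1$ and $u_n\to u\in D_*$, then $Pu_n\to u_*$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(i), $\phi$ is eventually monotone on the orbit of $u$, so it converges. The limit set is invariant with $\phi$ constant, so it lies in an axial segment. It cannot contain the homothetic orbit. Otherwise it would contain the endpoint with $v<0$, and by (E) also points of $\C$ outside the segment. So the orbit tends to an equilibrium. Since it is not axial and has $R>0$, this equilibrium is $N^-$.

The orbits of the $u_n$ follow that of $u$ towards $N^-$ without a crossing. By (E), they then follow a branch of $W^u(N^-)$ up to its first crossing.
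\end{proof}

The next lemma is the key step. Put
\[
\kappa'=\begin{cases}011\,011\,011\cdots,&1<\mu\le9/8,\\ 000\cdots,&\mu>9/8,\end{cases}
\qquad\qquad \kappa=1\kappa' .
\]

\begin{lem}\label{lem:key}
Let $u_n\in D$ converge to a point of $\OO$. After passing to a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $\iota(u_n)$ converges to $\kappa'$ symbol by symbol;
\item[(b)] $\mu\le9/8$, and for some fixed $i\geq0$ every $\iota(u_n)$ begins with $(011)^i00$ or $(011)^i0*$.
\end{enumerate}
\end{lem}

\begin{proof}
The limiting orbit stays in $\{\cos\phi>0\}$ and tends to $E^+$. By (E), the orbits of the $u_n$ pass near $E^+$ and then follow the homothetic orbit. So they reach points $a_n\to E^-$ without meeting the $z$-axis, and before $a_n$ they approximate any given compact piece of the homothetic orbit.

\emph{Step 1. Crossings before $a_n$.} In the original time, the homothetic orbit is a solution $x_*(t)$, $0<t<T_*$, of $\ddot x=-x^{-2}$. It vanishes at both ends, and $x_*^3\sim\frac92t^2$ as $t\to0$. Consider the quadratic form
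\[
\mathcal Q(\xi)=\int\big(\dot\xi^2-\mu x_*^{-3}\xi^2\big)\,dt .
\]
Suppose that $\mathcal Q(\xi)<0$ for some $\xi\in H^1_0(I)$, where $I\subset(0,T_*)$ is a compact interval. On the piece of the $n$-th orbit corresponding to $I$, the coefficient $k$ in \eqref{eq:planar} converges uniformly to $x_*^{-3}$. So the form of the equation $\ddot z=-\mu kz$ also takes a negative value on $H_0^1(I)$ for large $n$. By Sturm theory, $z$ has a zero on that piece.

Such an interval always exists. Indeed, integration by parts gives $\int\dot x_*^2=\int x_*^{-1}<\infty$, and hence
\[
\lim_{\delta\to0^+}\mathcal Q\big(\max(x_*-\delta,0)\big)=(1-\mu)\int_0^{T_*}x_*^{-1}\,dt<0 .
\]
Thus, for large $n$, we have $u_n\in D_0$ and the crossing $Pu_n$ occurs before $a_n$.

If $\mu>9/8$, then $t^2\mu x_*^{-3}\to2\mu/9>1/4$. The equation $\ddot\xi+\mu x_*^{-3}\xi=0$ is then oscillatory at $t=0$, so there are arbitrarily many disjoint intervals $I$ as above. This gives (a). From now on let $\mu\le9/8$.

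\emph{Step 2. The next near collision.} If $Pu_n\in D_0\cup D_*$ for infinitely many $n$, then (b) holds with $i=0$. Otherwise $Pu_n\in D_1$ for large $n$. We claim that a subsequence of $P^2u_n$ converges to a point of $\I$.

After a reflection, $\phi$ increases from $0$ to $\pi$ on the arc from $Pu_n$ to $P^2u_n$. This arc contains $a_n$, followed by a point $b_n$ with $\phi=\pi/2$. By Lemma \ref{lem:basic}(ii), from $a_n$ onwards we have
\[
\psi\le-\frac\pi2+\frac\phi2+o(1)\qquad(n\to\infty).
\]
Hence $\limsup v(P^2u_n)\le0$. Also $v<0$ between $a_n$ and $b_n$, so $R(b_n)\le R(a_n)\to0$. A subsequence of $b_n$ therefore converges to a point $b\in\C$ with $\phi=\pi/2$ and $v\le-1$.

If $b=N^-$, then (E) gives $P^2u_n\to u_*\in\I$. If $b\neq N^-$, its orbit has a next crossing by Lemma \ref{lem:C}(i), and $P^2u_n$ converges to that crossing. The crossing has $v\le0$ and an earlier visit, so it lies in $\I$. This proves the claim.

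\emph{Step 3. Iteration.} By Lemma \ref{lem:C}(ii), $P^2u_n\in D_1$ for large $n$, and $P^3u_n$ converges to a point of $\OO$. So $\iota(u_n)$ begins with $011$, and we can repeat the argument with $P^3u_n$. If the process stops, we obtain (b). If not, a diagonal subsequence satisfies (a).
\end{proof}

\subsection{Compact invariant sets}\label{sec:compact}

We use the order of kneading theory. Put $0<*<1$. Two different itineraries are compared at the first place where they differ. We use the order of the symbols if the common initial word contains an even number of $1$'s, and the opposite order otherwise. Let $S$ denote the shift.

Call an infinite binary sequence \emph{admissible} if the word $111$ occurs in it with bounded gaps and, when $\mu\le9/8$, the word $00$ does not occur. Shifts of admissible sequences are admissible.

\begin{lem}\label{lem:order}
Let $\ba$ be admissible and let $u_n\in D$ converge to a point of $\I$. Then $\iota(u_n)>\ba$ for all large $n$.
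\end{lem}

\begin{proof}
We first check that $\ba<\kappa$. The two sequences differ, because $\kappa$ does not contain $111$. For $\mu>9/8$, the sequence $\kappa=1000\cdots$ is the largest of all. For $\mu\le9/8$ we have $\kappa=101\,101\cdots$. As $\ba$ does not contain $00$, it begins with $(101)^i0$ or $(101)^i11$ for some $i$. In both cases $\ba<\kappa$.

By Lemma \ref{lem:C}(ii), $u_n\in D_1$ for large $n$, and $Pu_n$ converges to a point of $\OO$. Apply Lemma \ref{lem:key} to any subsequence of $Pu_n$. In case (a), $\iota(u_n)\to\kappa$ along a further subsequence, so eventually $\iota(u_n)>\ba$. In case (b), $\iota(u_n)$ begins with $1(011)^i0$ followed by $0$ or $*$. This word has an odd number of $1$'s and is followed by $1$ in $\kappa$. So $\iota(u_n)>\kappa>\ba$.
\end{proof}

\begin{prop}\label{prop:realize}
Every admissible sequence $\ba=a_0a_1\cdots$ with $a_0=1$ is the itinerary of a point of $D$.
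\end{prop}

\begin{proof}
Consider the disjoint sets $\{\iota<\ba\}$ and $\{\iota>\ba\}$. The first contains points near $\OO$, whose itineraries begin with $0$. The second contains points near $u_*$, by Lemma \ref{lem:order}. Since $D$ is connected, it suffices to show that both sets are open.

Let $\iota(u)$ first differ from $\ba$ at place $i$, and let $u'$ be close to $u$. The symbols of $u'$ before place $i$ are those of $\ba$. If the $i$-th symbol of $u$ is $0$ or $1$, then $u'$ has the same $i$-th symbol, and we are done.

Suppose that the $i$-th symbol of $u$ is $*$. We must show that $S^i\iota(u')>S^i\ba$ if $a_i=0$, and that $S^i\iota(u')<S^i\ba$ if $a_i=1$. This is clear when the $i$-th symbol of $u'$ is not $a_i$. When it is $a_i$, the point $P^{i+1}u'$ is close to $u_*$ by Lemma \ref{lem:cut}. Lemma \ref{lem:order} then gives $S^{i+1}\iota(u')>S^{i+1}\ba$. Prefixing $0$ preserves the order and prefixing $1$ reverses it, so we obtain the required inequality.
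\end{proof}

\begin{prop}\label{prop:away}
If $\ba=\iota(u)$ is admissible, then the forward limit set $X\subset\mathcal N$ of the orbit of $u$ does not meet $\C$.
\end{prop}

\begin{proof}
The orbit meets both axes infinitely often, so $X$ is not a single point. Suppose that $X$ meets $\C$. Being closed and invariant, it contains an equilibrium. We claim that it contains a point of $\OO$ or the time reversal of one.

If $N^-\in X$, then by (E) the set $X$ contains a branch of $W^u(N^-)$, and the claim follows from Lemma \ref{lem:C}(i) and (ii). If $N^+\in X$, the same holds with time reversed. Suppose that $X$ contains neither. If $E^+\in X$, then $X$ contains the homothetic orbit, so in every case $E^-\in X$. By (E), $X$ contains a nonconstant orbit of $W^u(E^-)$. This orbit must end at $E^+$, and Lemma \ref{lem:C}(iii) proves the claim.

By transversality, there are $n_j\to\infty$ such that the points $P^{n_j}u$, or their time reversals, converge to a point of $\OO$. In the first case their itineraries are $S^{n_j}\ba$. In the second case their itineraries begin with $a_{n_j-1}\cdots a_1a_0$. In either case, alternative (a) of Lemma \ref{lem:key} gives arbitrarily long words of $\ba$ without $111$. Alternative (b) gives $\mu\le9/8$ and an occurrence of $00$ or $*$ in $\ba$. Both contradict admissibility.
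\end{proof}

\begin{cor}\label{cor:entropy}
Equation \eqref{eq:planar} has compact, $\Gamma$-invariant, flow-invariant sets $X\subset\{R>0\}$ in which every orbit meets both axes transversally with bounded return times. Let $h_x(X)$ and $h_z(X)$ be the topological entropies of the return maps of $X/\Gamma$ to the $x$-axis and to the $z$-axis. Taking suprema over all such sets, we have
\[
\begin{array}{lll}
\sup h_x\geq\log\frac{1+\sqrt5}2,\quad&\sup h_z\geq\log2,\quad&\text{if }1<\mu\le9/8,\\[3pt]
\sup h_x\geq\log2,&\sup h_z=+\infty,&\text{if }\mu>9/8 .
\end{array}
\]
\end{cor}

\begin{proof}
Let $\mathcal W$ be a finite set of words which begin with $111$ and, if $\mu\le9/8$, do not contain $00$. Choose an infinite concatenation $\ba$ of words of $\mathcal W$ in which every finite concatenation occurs infinitely often. It is admissible, so $\ba=\iota(u)$ for some $u\in D$ by Proposition \ref{prop:realize}. Let $X$ be the union of the $\Gamma$-images of the limit set of $u$. By Proposition \ref{prop:away}, $X\subset\{R>0\}$.

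The set $X$ contains no axial orbit, since these accumulate on $\C$. Every orbit in $X$ has a future crossing, by the argument of Lemma \ref{lem:cut}, and likewise a past crossing. So the crossings of $X$ form a compact $P$-invariant set $K\subset D_0\cup D_1$, on which $\iota$ is continuous. The set $K$ consists of the accumulation points of $P^nu$. Hence $\iota(K)$ consists of the accumulation points of $S^n\ba$, and it contains every infinite concatenation of words of $\mathcal W$. In $\iota(K)$ the symbol $1$ occurs with bounded gaps, so the return times to both axes are bounded.

For $h_x$, let $\mathcal W$ consist of all allowed words of length $m+3$ that begin with $111$. Then $h_x(X)\geq\log(\#\mathcal W)/(m+3)$. Here $\#\mathcal W$ is the Fibonacci number $F_{m+2}$ if $\mu\le9/8$, and $2^m$ otherwise. Now let $m\to\infty$.

For $h_z$, take
\[
\mathcal W=\{111\,0^{j_1}1\,0^{j_2}1\cdots0^{j_m}1:\ 0\le j_1,\dots,j_m<M\},
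\]
where $M=2$ if $\mu\le9/8$, and $M$ is arbitrary otherwise. Code each intersection with the $z$-axis by the number of crossings before the next such intersection. This coding is continuous. A word $10^j1$ corresponds to the symbol $j+1$, so all concatenations of the $M^m$ blocks $(1,1,1,j_1+1,\dots,j_m+1)$ occur. Hence $h_z(X)\geq m\log M/(m+3)$. Let $m\to\infty$, and then $M\to\infty$ if $\mu>9/8$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}\label{sec:proofB}

Fix $\beta\neq0$ and $0<\eta<\eta(\beta)$. By scaling we may take $h=-1$, so that $\fe=\sqrt{1-2\varpi^2}$. Write $g_\varpi$ and $\Upsilon_\varpi$ for the map and the disk of Section \ref{sec:return}.

\emph{Step 1. The limit $\varpi\to0$.} Let $r>0$ and $\frac12p_r^2-1/r<-1$. For small $|\varpi|$, consider the solution of the unreduced spatial problem with position $(r,0,0)$ and velocity $(p_r,\varpi/r,p_z)$, where $p_z>0$ is fixed by the energy. For $\varpi=0$ it lies in the $(x,z)$-plane. Let $\Omega$ be the open set of those $(p_r,r)$ for which this planar solution returns to $z=0$ without collision. Let $g_0(p_r,r)$ be the value of $(\dot r,r)$ at the first return.

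The return is transverse and occurs at $r>0$, and the unreduced equations are smooth away from the origin. So $g_\varpi(u)$ is jointly smooth in $(u,\varpi)$ near $\Omega\times\{0\}$. In particular, $g_\varpi\to g_0$ in $C^\infty$ on compact subsets of $\Omega$. By reversibility, $g_0$ is a diffeomorphism of $\Omega$ onto $\sigma\Omega$, and $g_\varpi^{-1}\to g_0^{-1}$ in the same sense on $\sigma\Omega$.

If $\beta>0$, the planar motion is \eqref{eq:planar} with $\mu=1+\beta$, and $g_0$ is the return map to the $x$-axis modulo $\Gamma$. If $\beta<0$, interchanging the axes and rescaling gives \eqref{eq:planar} with $\mu=1/(1+\beta)$, and $g_0$ becomes the return map to the $z$-axis modulo $\Gamma$. The condition $\mu>9/8$ means $\beta>1/8$ in the first case and $\beta<-1/9$ in the second. Corollary \ref{cor:entropy} therefore gives a compact set $K\subset\Omega$ with
\[
g_0(K)=K,\qquad h_{\rm top}(g_0|_K)>\eta .
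\]

\emph{Step 2. A horseshoe for $g_0$.} We use Katok's theorem in the following form. \emph{If $F$ is a smooth diffeomorphism of a closed surface, and $K$ is a compact invariant set with $h_{\rm top}(F|_K)>\eta>0$, then every neighborhood of $K$ contains a horseshoe with entropy greater than $\eta$.} This is \cite[Theorem S.5.9]{KH95}, applied to an ergodic measure on $K$ with entropy greater than $\eta$. Such a measure is hyperbolic by Ruelle's inequality.

To apply the theorem we extend $g_0$. Let $\chi$ be a cutoff function with compact support in $\Omega$ and equal to $1$ near $K$. For small $\varpi_1>0$, the map
\[
\Psi=\mathrm{id}+\chi\cdot\big(g_{\varpi_1}^{-1}g_0-\mathrm{id}\big)
\]
is $C^1$-close to the identity and equals the identity near $\partial\Upsilon_{\varpi_1}$. So it is a diffeomorphism of $\Upsilon_{\varpi_1}$. Then $g_{\varpi_1}\Psi$ is an orientation-preserving diffeomorphism of a closed disk, and it extends to a diffeomorphism of the two-sphere. It agrees with $g_0$ near $K$. Hence $g_0$ has a horseshoe $\Lambda\subset\Omega$ with entropy greater than $\eta$.

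\emph{Step 3. Persistence.} The maps $g_\varpi$ converge to $g_0$ in $C^1$ near $\Lambda$. By the structural stability of locally maximal hyperbolic sets \cite[Chapter 18]{KH95}, there is $\varpi_0>0$ such that $g_\varpi$ has a horseshoe conjugate to $\Lambda$ for all $0<\varpi<\varpi_0$. This proves the first assertion, with $\fe_0=\sqrt{1-2\varpi_0^2}$.

The return time $t$ is bounded, so the flow on $\M$ has positive entropy. For all large $n$, the horseshoe contains at least $\exp(\eta n)$ periodic orbits of period at most $n$. They give distinct hyperbolic periodic orbits of the flow, of period at most $2n\max t$. This completes the proof of Theorem \ref{thm:B}. \qed

\end{document}
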